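\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{CS}{Cotlar-Stein lemma}
\newtheorem*{CZ}{Calder\'on-Zygmund theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\bD}{b\mathcal D}
\newcommand{\CI}{\mathbf C}
\newcommand{\CT}{\mathcal C}
\newcommand{\dee}{\partial}
\newcommand{\deebar}{\overline\partial}

\begin{document}
\title[The Cauchy-Leray integral]{A direct proof of the $L^p$-boundedness of the Cauchy-Leray integral for domains with minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Lanzani and Stein that the Cauchy-Leray transform of a bounded, strongly $\C$-linearly convex domain of class $C^{1,1}$ is bounded on $L^p$ of the boundary, $1<p<\infty$. The kernel is split into explicit pieces whose almost orthogonality follows from an integration by parts. The $T(1)$ theorem is not used.
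\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}
Our aim is to simplify the proof of the theorem of Lanzani and Stein \cite{LS-1} on the Cauchy-Leray integral in $\C^n$, keeping its hypotheses and its conclusion unchanged. That theorem is a counterpart in several variables of the results of Calder\'on \cite{C} and Coifman-McIntosh-Meyer \cite{CMM} for Lipschitz curves. We first recall the setting and the earlier methods.

\subsection{The situation for smooth domains}
Let $\D=\{\rho<0\}$ be a bounded domain in $\C^n$, $n\geq2$, with $\nabla\rho\neq0$ on $\bD=\{\rho=0\}$. Write $\rho_j=\dee\rho/\dee w_j$, $\dee\rho=(\rho_1,\dots,\rho_n)$, $\langle\zeta,z\rangle=\sum\zeta_jz_j$, and
\[
\Delta(w,z)=\langle\dee\rho(w),w-z\rangle .
\]
The Cauchy-Leray integral has kernel $\Delta(w,z)^{-n}$ with respect to the Leray-Levi measure $d\lambda=(2\pi i)^{-n}\dee\rho\wedge(\deebar\dee\rho)^{n-1}$ on $\bD$. Its $L^p$-boundedness for the ball is due to Kor\'anyi and V\'agi \cite{KV}. Kerzman and Stein \cite{KS} treated the analogous integrals for smooth strongly pseudo-convex domains by comparison with the Heisenberg group, a method that needs more than two derivatives of $\rho$. The $T(1)$ theorem was applied by Hansson \cite{H} to complex ellipsoids, and by Rotkevich \cite{Ro} to a class of linearly convex domains.

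\subsection{The case of $C^{1,1}$ domains: main result}
From now on $\rho$ is of class $C^{1,1}$, so that the $\rho_j$ are Lipschitz, and $\D$ is \emph{strongly $\C$-linearly convex}: for some $c>0$,
\begin{equation}\label{E:convex}
|\Delta(w,z)|\geq c\,|w-z|^2\qquad\text{for } w\in\bD,\ z\in\overline\D .
\end{equation}
The result, stated precisely as Theorem \ref{T:main} below, is \cite[Theorem 5.1]{LS-1}:

\medskip
\emph{For such a domain, the operator taking $f$ to the boundary values of its Cauchy-Leray integral is bounded on $L^p(\bD)$ whenever $1<p<\infty$.}
\medskip

\noindent Examples in \cite{BL} and \cite{LS-3} show that this can fail if either hypothesis is weakened.

The proof in \cite{LS-1}, which is the only one we know of at this regularity, begins with a theory of restrictions of second derivatives to $\bD$. It then constructs the adjoint of the transform, proves that the adjoint maps $1$ to a H\"older function, tests both operators on bump functions, and applies the $T(1)$ theorem for spaces of homogeneous type \cite{DJS}. None of these steps is needed below.

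\subsection{Elements of the proof}
We replace $\Delta$ by $\Delta+t$, with $t>0$ small. Up to a harmless error, $(\Delta+\epsilon)^{-n}$ is a constant multiple of
\[
\int_\epsilon^{t_0}q_t\,\frac{dt}{t},\qquad q_t=\frac{t^2}{(\Delta+t)^{n+2}},
\]
and the kernels $q_t$ are uniformly integrable in each variable.

There is a vector field $X$ on $\bD$, with bounded measurable coefficients, which is skew-symmetric for $d\lambda$ and satisfies $X_w\Delta=1$ and $X_z\Delta=-1$ up to errors $O(|w-z|)$. So, in either variable, $q_s$ is essentially $s$ times the $X$-derivative of a uniformly integrable kernel. On the other hand, differentiating $q_t$ costs at most a factor $1/t$. One integration by parts therefore shows that the operators with kernels $q_s$ and $q_t$ are almost orthogonal, and this gives the $L^2$ bound. The argument uses no difference estimates for the kernel. These enter only in the standard passage from $L^2$ to $L^p$.

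As for the second derivatives of $\rho$, they occur only as differentials of the Lipschitz functions $\rho_j|_{\bD}$, so Rademacher's theorem gives them a meaning.

\subsection{Remarks on sources}
We owe to \cite{LS-1} the observation that $\Delta^{-n}$ is nearly a derivative (see also \cite{LS-4}), and the choice of $d\lambda$ as the measure in which to take adjoints. The geometric facts of Section \ref{S:geometry} and the existence of boundary values are also in \cite{LS-1}, in the same or a similar form; we prove them again. Almost orthogonality is the method of Cotlar and of Knapp and Stein \cite{KnS}. Recovering a Cauchy integral from the $t$-derivatives of its shifted kernel is familiar in one variable; see \cite{CMM} and \cite{CJS}. What we add is the use of the integration by parts on the pieces $q_t$, where it gives almost orthogonality directly.

From singular integral theory we quote the Cotlar-Stein lemma and the Calder\'on-Zygmund theorem, both stated in Section \ref{S:proof}. They are themselves among the ingredients of the usual proof of the $T(1)$ theorem \cite{DJ}, \cite{DJS}. No result of \cite{LS-1} is assumed.

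\subsection{Organization of the paper}
Section \ref{S:Lip} defines $d\lambda$, and Section \ref{S:geometry} draws the consequences of \eqref{E:convex}. The transform is defined in Section \ref{S:CLI}. Section \ref{S:main} contains the statement of the theorem and the almost orthogonality estimate, and Section \ref{S:proof} finishes the proof.

We write $A\lesssim B$, or $A=O(B)$, if $|A|\leq CB$ with $C$ independent of the points and of the parameters $r,s,t,\epsilon$ involved, and $A\approx B$ if $A\lesssim B\lesssim A$. Integrals are over $\bD$ unless another set is indicated, and $d\sigma$ is surface measure.

\section{Lipschitz functions on the boundary}\label{S:Lip}
By Rademacher's theorem, a Lipschitz function $g$ on the $C^1$ hypersurface $\bD$ has a bounded differential $dg$, defined $\sigma$-almost everywhere. Moreover, there are $g^k\in C^\infty(\C^n)$ such that, on $\bD$,
\begin{equation}\label{E:approx}
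g^k\to g\ \text{ uniformly},\qquad dg^k\to dg\ \text{ boundedly and almost everywhere.}
\end{equation}
Indeed, by a partition of unity we may suppose that $g$ is supported in a patch where $\bD$ is a graph. We then mollify $g$ in the $2n-1$ independent variables, and multiply by a smooth cutoff, supported near the patch, that equals $1$ near the support of $g$.

Orient $\bD$ as the boundary of $\D$, and define on it the bounded forms
\[
\theta=\sum_j\rho_j\,dw_j,\qquad d\theta=\sum_jd\rho_j\wedge dw_j,\qquad
\Omega=\frac{(d\theta)^{n-1}}{(2\pi i)^n}.
\]
The \emph{Leray-Levi measure} is $d\lambda=\theta\wedge\Omega$. By \eqref{E:approx} and Stokes' theorem, $\int d\theta\wedge\psi=\int\theta\wedge d\psi$ for $C^1$ forms $\psi$ of degree $2n-3$. This identity characterizes the pull-back of $\deebar\dee\rho$ in \cite[Section 2]{LS-1}, so our $d\lambda$ is the measure used there.

\begin{lemma}\label{L:Stokes}
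If $g$ is Lipschitz on $\bD$ and $z\in\D$, then
\[
\mathrm{(a)}\ \int dg\wedge\Omega=0,\qquad\qquad
\mathrm{(b)}\ \int\Delta(w,z)^{-n}\,d\lambda(w)=1 .
\]
\end{lemma}

\begin{proof}
Choose $g^k$ and $\rho_j^k$ as in \eqref{E:approx}, and put $\theta^k=\sum\rho_j^k\,dw_j$. The form $dg^k\wedge(d\theta^k)^{n-1}$ is smooth and closed in $\C^n$, so its integral over $\bD$ vanishes. Dominated convergence gives (a).

For (b) we use the classical Cauchy-Fantappi\`e formula \cite[Proposition 2]{LS-2}: if $\eta=\sum\eta_j\,dw_j$ is of class $C^1$ and satisfies $\sum\eta_j(w)(w_j-z_j)=1$ near the boundary of a bounded $C^1$ domain containing $z$, then the integral of $\eta\wedge(\deebar\eta)^{n-1}$ over that boundary is $(2\pi i)^n$. For large $k$ the function $\Delta_k=\sum\rho_j^k(w)(w_j-z_j)$ has no zeros near $\bD$, by \eqref{E:convex}, so we may take $\eta=\theta^k/\Delta_k$. By considerations of type, and because $\theta^k\wedge\theta^k=0$,
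\[
\eta\wedge(\deebar\eta)^{n-1}=\eta\wedge(d\eta)^{n-1}=\Delta_k^{-n}\,\theta^k\wedge(d\theta^k)^{n-1}.
\]
Letting $k\to\infty$ gives (b).
\end{proof}

\section{Geometry of the boundary}\label{S:geometry}
\subsection{Coordinates at a boundary point}\label{SS:coord}
Fix $w\in\bD$. After a translation and a unitary map, $w=0$ and the inner normal at $w$ is $\dee/\dee y_n$, where $z=(z',x_n+iy_n)$. By the implicit function theorem, in a box $U=\{|(z',x_n)|<r_0,\ |y_n|<r_0\}$ the domain is given by $y_n>\varphi(z',x_n)$, where $|\varphi|<r_0$, $\varphi(0)=0$, $\nabla\varphi(0)=0$, and $\nabla\varphi$ is Lipschitz. The radius $r_0$ and the Lipschitz constant depend only on the $C^{1,1}$ norm of $\rho$ and on $\min_{\bD}|\nabla\rho|$, and not on $w$.

With $a=|\nabla\rho(w)|\approx1$ we have $\dee\rho(w)=(0,ia/2)$, and so
\begin{equation}\label{E:Delta}
\Delta(w,z)=\frac a2\,(y_n-ix_n).
\end{equation}
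This vanishes at $(z',0)$, which by \eqref{E:convex} therefore lies outside $\D$. Thus $\varphi(z',0)\geq0$. Applying \eqref{E:convex} at the boundary point $(z',i\varphi(z',0))$ improves this to
\begin{equation}\label{E:phi}
\varphi(z',0)\approx|z'|^2 ,
\end{equation}
the upper bound being a consequence of $\varphi(0)=0$ and $\nabla\varphi(0)=0$.

\begin{lemma}\label{L:shift}
There is $t_0\in(0,1]$ such that
\[
|\Delta(w,z)+t|\approx|\Delta(w,z)|+t\qquad\text{for } w,z\in\bD,\quad 0<t\leq t_0 .
\]
\end{lemma}

\begin{proof}
Since $|\Delta|\leq|\Delta+t|+t$, it is enough to show that $t\lesssim|\Delta+t|$. If $z\in U$, then $y_n\geq\varphi(z',0)-C|x_n|\geq-C|x_n|$. By \eqref{E:Delta} this says $\operatorname{Re}\Delta\geq-C|\operatorname{Im}\Delta|$, whence
\[
t=\operatorname{Re}(\Delta+t)-\operatorname{Re}\Delta\leq(1+C)|\Delta+t| .
\]
If $z\notin U$, then $|\Delta|\geq cr_0^2$, and it suffices to take $t_0\leq cr_0^2/2$.
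\end{proof}

\subsection{The quasi-metric}
For $w,z\in\bD$ set
\[
\delta(w,z)=|\Delta(w,z)|+|\Delta(z,w)| .
\]

\begin{lemma}\label{L:metric}
For $u,w,z\in\bD$ we have
\begin{gather}
|w-z|^2\lesssim|\Delta(w,z)|\approx\delta(w,z)\lesssim|w-z|,\label{E:compare}\\
|\Delta(w,z)-\Delta(u,z)|+|\Delta(z,w)-\Delta(z,u)|
\lesssim\delta(w,u)+\sqrt{\delta(w,u)\,\delta(u,z)}\,.\label{E:diff}
\end{gather}
In particular $\delta(w,z)\lesssim\delta(w,u)+\delta(u,z)$, so $\delta$ is a quasi-metric.
\end{lemma}

\begin{proof}
Use \eqref{E:convex} and the Lipschitz continuity of $\dee\rho$ in the identities
\begin{align*}
\Delta(w,z)+\Delta(z,w)&=\langle\dee\rho(w)-\dee\rho(z),w-z\rangle,\\
\Delta(w,z)-\Delta(u,z)&=\Delta(w,u)+\langle\dee\rho(w)-\dee\rho(u),u-z\rangle,\\
\Delta(z,w)-\Delta(z,u)&=\Delta(u,w)+\langle\dee\rho(z)-\dee\rho(u),u-w\rangle .
\end{align*}
The first gives \eqref{E:compare}, and the other two then give \eqref{E:diff}.
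\end{proof}

\subsection{The Leray-Levi measure}
\begin{proposition}\label{P:measure}
We have $d\lambda=\Lambda\,d\sigma$, where $\Lambda$ is positive and $\Lambda\approx1$ almost everywhere.
\end{proposition}

\begin{proof}
Let $w$ be a point at which $\dee\rho|_{\bD}$ is differentiable, and use the coordinates of Section \ref{SS:coord}. On the graph, $\nabla_{z',x_n}\rho=-(\dee\rho/\dee y_n)\nabla\varphi$. Hence $\nabla\varphi$ is differentiable at $0$, and so $\varphi$ has a symmetric Hessian and a second-order Taylor expansion there. Let $L$ be the Hermitian matrix with entries $L_{jk}=\dee^2\varphi(0)/\dee z_j\dee\overline z_k$, for $j,k<n$. By \eqref{E:phi},
\[
\sum L_{jk}h_j\overline h_k=\lim_{r\to0}\frac{\varphi(rh,0)+\varphi(irh,0)}{2r^2}\approx|h|^2,\qquad h\in\C^{n-1},
\]
so $\det L\approx1$. Since $\nabla\varphi(0)=0$, on the tangent space at $w$ we have $dz_n=dx_n$, and $d\rho_j=a\,d(\dee\varphi/\dee z_j)$ for $j<n$. The terms $dz_k\wedge dz_j$ in $d\theta$ cancel by symmetry, leaving
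\[
\theta=\frac{ia}2\,dx_n,\qquad d\theta\equiv a\sum_{j,k<n}L_{jk}\,d\overline z_k\wedge dz_j\pmod{dx_n}.
\]
As $d\sigma=dx_n\wedge\bigwedge_{j<n}(dx_j\wedge dy_j)$ at $w$, we obtain $\Lambda(w)=\frac{(n-1)!}{4\pi^n}\,a^n\det L$.
\end{proof}

Thus $\sigma$ and $\lambda$ give the same $L^p$ spaces. Below, all norms, kernels and adjoints refer to $\lambda$.

\subsection{Integral estimates}
For $z\in\bD\cap U$ we have $|y_n|\lesssim|z'|^2+x_n^2$. So \eqref{E:Delta} and \eqref{E:compare} give $\delta(w,z)\approx|z'|^2+|x_n|$, while $\delta(w,z)\approx1$ for $z\notin U$. By Proposition \ref{P:measure}, it follows that
\begin{equation}\label{E:balls}
\lambda\{z:\delta(w,z)<r\}\approx\min(r,1)^n,\qquad r>0 .
\end{equation}
Our basic majorant is the symmetric kernel
\[
P_t(w,z)=\frac{t^{1/2}}{(\delta(w,z)+t)^{n+1/2}},\qquad t>0 .
\]
Summing \eqref{E:balls} over dyadic shells gives
\begin{equation}\label{E:int}
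\int P_t(w,z)\,d\lambda(w)\lesssim1,\qquad
\int\delta(w,z)^{-n+\beta}\,d\lambda(w)\leq C_\beta\quad(\beta>0).
\end{equation}
Recall Schur's test: if the absolute value of a kernel has integral at most $A$ in each variable, then the operator has norm at most $A$ on every $L^p$. Hence
\begin{equation}\label{E:Schur}
\text{\emph{a kernel that is $O(P_t)$ defines an operator of norm $O(1)$ on $L^p$.}}
\end{equation}
We shall also use the elementary inequality
\begin{equation}\label{E:power}
|\xi^{-n}-\zeta^{-n}|\leq n\,|\xi-\zeta|\,\min(|\xi|,|\zeta|)^{-n-1},\qquad\xi,\zeta\in\C\setminus\{0\}.
\end{equation}

\section{The Cauchy-Leray integral}\label{S:CLI}
The \emph{Cauchy-Leray integral} of $f\in L^1(\bD)$ is the holomorphic function
\[
\CI f(z)=\int\frac{f(w)}{\Delta(w,z)^n}\,d\lambda(w),\qquad z\in\D .
\]
It does not depend on the choice of $\rho$. Indeed, another $C^{1,1}$ defining function multiplies $\theta$ and $\Delta$ by a positive Lipschitz function $m(w)$, and it multiplies $d\lambda$ by $m^n$, since $\theta\wedge\theta=0$.

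Call $f$ \emph{H\"older-like} if $|f(w)-f(z)|\lesssim\delta(w,z)^\beta$ on $\bD$ for some $\beta\in(0,1]$. This is the class used in \cite{LS-1}. By \eqref{E:compare} its members are continuous and it contains the Lipschitz functions, so it is dense in $L^p$ for $p<\infty$. For such $f$ the \emph{Cauchy-Leray transform} is
\[
\CT f(z)=f(z)+\int\frac{f(w)-f(z)}{\Delta(w,z)^n}\,d\lambda(w),\qquad z\in\bD ,
\]
and the integral converges absolutely by \eqref{E:int}. We approximate $\CT$ by
\[
T_tf(z)=\int\frac{f(w)}{(\Delta(w,z)+t)^n}\,d\lambda(w),\qquad z\in\bD,\quad0<t\leq t_0 .
\]

\begin{proposition}\label{P:limit}
If $f$ is H\"older-like, then $\CI f$ extends continuously to $\overline\D$ with boundary values $\CT f$, and $T_tf\to\CT f$ uniformly on $\bD$ as $t\to0$.
\end{proposition}

\begin{proof}
For $z\in\bD$ and small $t>0$, the point $z_t=z-t\,\overline{\dee\rho(z)}/|\dee\rho(z)|^2$ lies in $\D$, on the inner normal at $z$. Write $\Delta=\Delta(w,z)$ and $\delta=\delta(w,z)$. Since $\dee\rho$ is Lipschitz,
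\[
\Delta(w,z_t)=\Delta+t+O(t\delta^{1/2}).
\]
As $t\delta^{1/2}\leq t^{1/2}(\delta+t)$, Lemma \ref{L:shift} gives $|\Delta(w,z_t)|\approx\delta+t$ for small $t$. Then \eqref{E:power} yields
\begin{align}
|\Delta(w,z_t)^{-n}-(\Delta+t)^{-n}|&\lesssim t\,\delta^{1/2}(\delta+t)^{-n-1}\leq t^{1/2}P_t(w,z),\label{E:inside}\\
|\Delta(w,z_t)^{-n}-\Delta^{-n}|&\lesssim\delta^{-n}\min(1,t/\delta)\leq t^{\beta/2}\delta^{-n-\beta/2}.\notag
\end{align}
By the first bound and \eqref{E:int}, $\CI f(z_t)-T_tf(z)=O(t^{1/2})$. By Lemma \ref{L:Stokes}(b), the second bound and \eqref{E:int},
\[
\CI f(z_t)-\CT f(z)=\int\big(\Delta(w,z_t)^{-n}-\Delta^{-n}\big)\big(f(w)-f(z)\big)\,d\lambda(w)=O(t^{\beta/2}).
\]
Both estimates are uniform in $z$, so $\CT f$ is continuous and $T_tf\to\CT f$ uniformly. Finally, a point of $\D$ near $\bD$ has the form $z_t$, where $z$ is a nearest boundary point and $t$ is comparable to the distance to $\bD$. This gives the continuous extension.
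\end{proof}

\section{The main theorem}\label{S:main}
\subsection{Statement}
\begin{theorem}\label{T:main}
Let $\D\subset\C^n$ be a bounded, strongly $\C$-linearly convex domain of class $C^{1,1}$, and let $1<p<\infty$. Then $\|\CT f\|_p\leq C_p\|f\|_p$ for all H\"older-like $f$. Hence $\CT$ has a unique bounded extension to $L^p(\bD)$, taken with respect to either $\lambda$ or $\sigma$.
\end{theorem}

By Proposition \ref{P:limit}, it suffices to bound $T_\epsilon$ on $L^p$ uniformly for $0<\epsilon\leq t_0$. We shall build $T_\epsilon$ from the kernels
\[
k_t=\frac{t}{(\Delta+t)^{n+1}},\qquad q_t=\frac{t^2}{(\Delta+t)^{n+2}},\qquad0<t\leq t_0 ,
\]
which are Lipschitz functions on $\bD\times\bD$ by Lemma \ref{L:shift}.

\subsection{The kernels $q_t$ as derivatives}
For a Lipschitz function $g$ on $\bD$, define $Xg$ by
\[
dg\wedge\Omega=(Xg)\,d\lambda .
\]
(When $\D$ is smooth, $iX$ is the Reeb field of the contact form $-i\theta$.) At almost every point $Xg$ is a linear function of $dg$, so $X$ obeys the product and chain rules. Also $|Xg|\lesssim|dg|$, by Proposition \ref{P:measure}. Lemma \ref{L:Stokes}(a), applied to a product of Lipschitz functions, gives
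\begin{equation}\label{E:parts}
\int(Xg)\,h\,d\lambda=-\int g\,(Xh)\,d\lambda .
\end{equation}

Differentiating $\Delta(w,z)=\sum\rho_j(w)(w_j-z_j)$ along $\bD$, we find
\begin{align*}
d_w\Delta&=\theta(w)+\sum(w_j-z_j)\,d\rho_j(w),\\
d_z\Delta&=-\theta(z)+\sum\big(\rho_j(z)-\rho_j(w)\big)\,dz_j .
\end{align*}
Both sums are $O(|w-z|)$. Since $\theta\wedge\Omega=d\lambda$, we conclude from \eqref{E:compare} that
\begin{equation}\label{E:XDelta}
X_w\Delta=1+O(\delta^{1/2}),\qquad X_z\Delta=-1+O(\delta^{1/2}).
\end{equation}

\begin{lemma}\label{L:derivative}
For $0<t\leq t_0$,
\begin{gather}
|k_t|+|q_t|+t\,|X_w\overline{q_t}|+t\,|X_z\overline{q_t}|\lesssim P_t,\label{E:size}\\
q_t=-\frac{t}{n+1}\,X_wk_t+O(t^{1/2}P_t)=\frac{t}{n+1}\,X_zk_t+O(t^{1/2}P_t).\label{E:derivative}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{L:shift}, $t^m|\Delta+t|^{-n-m}\lesssim P_t$ for $m=1,2,3$. Since $\Delta$ is Lipschitz, this gives \eqref{E:size}. In either variable, the chain rule gives
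\[
-\frac t{n+1}\,Xk_t=q_t\,X\Delta .
\]
So \eqref{E:derivative} follows from \eqref{E:XDelta} and $\delta^{1/2}|q_t|\lesssim t^2(\delta+t)^{-n-3/2}\leq t^{1/2}P_t$.
\end{proof}

\subsection{Almost orthogonality}
Let $Q_tf(z)=\int q_t(w,z)f(w)\,d\lambda(w)$, and let $\|\cdot\|$ denote the operator norm on $L^2(\bD,d\lambda)$.

\begin{proposition}\label{P:orth}
If $0<s\leq t\leq t_0$, then $\|Q_sQ_t^*\|+\|Q_t^*Q_s\|\lesssim(s/t)^{1/2}$.
\end{proposition}

\begin{proof}
The kernel of $Q_sQ_t^*$ is
\[
N(u,z)=\int q_s(w,z)\,\overline{q_t(w,u)}\,d\lambda(w).
\]
Substitute the first expression in \eqref{E:derivative} for $q_s$, and use \eqref{E:parts} to move $X_w$ from $k_s$ to $\overline{q_t}$. By \eqref{E:size},
\[
|N(u,z)|\lesssim\Big(\frac st+s^{1/2}\Big)\int P_s(w,z)\,P_t(w,u)\,d\lambda(w).
\]
The factor in front is at most $2(s/t)^{1/2}$, because $s\leq t\leq1$. The integral is the kernel of the product of two operators that are uniformly bounded by \eqref{E:Schur}. This proves the estimate for $Q_sQ_t^*$.

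The kernel of $Q_t^*Q_s$ is $\int q_s(w,z)\,\overline{q_t(u,z)}\,d\lambda(z)$. The same argument applies to it in the variable $z$, with the second expression in \eqref{E:derivative}.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}
\subsection{The case $p=2$}
We use the following fact \cite[Chapter VII, \S2]{S}.

\begin{CS}
Suppose that finitely many bounded operators $A_j$ on a Hilbert space satisfy $\|A_jA_k^*\|+\|A_j^*A_k\|\leq C\,2^{-|j-k|/2}$. Then $\|\sum A_j\|$ is bounded by a constant depending only on $C$.
\end{CS}

Direct differentiation shows that
\[
\frac{\dee}{\dee t}\Big((\Delta+t)^{-n}+nk_t\Big)=-n(n+1)\,\frac{q_t}t .
\]
Integrating from $\epsilon$ to $t_0$, and using \eqref{E:size} and Lemma \ref{L:shift} at the endpoints, we get
\[
(\Delta+\epsilon)^{-n}=n(n+1)\int_\epsilon^{t_0}q_t\,\frac{dt}t+O(P_\epsilon+1).
\]
By \eqref{E:Schur}, the error term defines a uniformly bounded operator. The integral is the kernel of the finite sum $\sum_{j\geq0}A_j$, where
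\[
A_j=\int_{I_j}Q_t\,\frac{dt}t,\qquad I_j=[\epsilon,t_0]\cap[2^{-j-1},2^{-j}].
\]
Each $I_j$ has measure at most $\log2$ for $dt/t$. So Proposition \ref{P:orth}, together with its adjoint form, shows that the $A_j$ satisfy the hypothesis of the lemma with $C$ independent of $\epsilon$. Therefore $\|T_\epsilon\|\lesssim1$.

\subsection{The case $1<p<\infty$}
By Lemma \ref{L:metric} and \eqref{E:balls}, $\delta$ is a continuous quasi-metric defining the topology of $\bD$, and $\lambda$ is doubling on its balls. Thus $(\bD,\delta,\lambda)$ is a space of homogeneous type, and the following holds on it \cite[Chapter III, Th\'eor\`eme 2.4]{CW}.

\begin{CZ}
Let $Tf(z)=\int K(w,z)f(w)\,d\lambda(w)$, with $K$ square integrable on the product space. Suppose that $\|T\|\leq C$ and that, for all $u$ and $w$,
\begin{equation}\label{E:Hormander}
\int_{\delta(u,z)>A\delta(u,w)}|K(w,z)-K(u,z)|\,d\lambda(z)\leq C .
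\end{equation}
Then for $1<p\leq2$ the norm of $T$ on $L^p$ is bounded by a constant depending only on $p$, $A$, $C$ and the space.
\end{CZ}

Take the bounded kernel $K=(\Delta+\epsilon)^{-n}$. Let $r=\delta(u,w)>0$, and suppose $\delta(u,z)>Ar$ with $A\geq1$. The numbers $\xi=\Delta(u,z)+\epsilon$ and $\zeta=\Delta(w,z)+\epsilon$ satisfy
\[
|\xi|\gtrsim\delta(u,z),\qquad|\xi-\zeta|\lesssim r^{1/2}\delta(u,z)^{1/2}\leq A^{-1/2}\delta(u,z),
\]
by Lemma \ref{L:shift} and \eqref{E:diff}. Fix $A$ so large that $|\zeta|\geq|\xi|/2$. Then \eqref{E:power} gives
\[
|K(w,z)-K(u,z)|\lesssim r^{1/2}\delta(u,z)^{-n-1/2}\lesssim P_r(u,z),
\]
and \eqref{E:Hormander} follows from \eqref{E:int}, uniformly in $\epsilon$. Since \eqref{E:diff} covers both variables, the same argument applies to the transposed kernel $K(z,w)$.

Hence $T_\epsilon$ and its transpose are uniformly bounded on $L^p$ for $1<p\leq2$. By duality, $T_\epsilon$ is uniformly bounded on $L^p$ for all $1<p<\infty$. If $f$ is H\"older-like, Proposition \ref{P:limit} now gives
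\[
\|\CT f\|_p=\lim_{\epsilon\to0}\|T_\epsilon f\|_p\leq C_p\|f\|_p ,
\]
and Theorem \ref{T:main} is proved.\qed

\subsection{A further consequence}
The uniform bound for $T_t$, combined with \eqref{E:inside} and \eqref{E:Schur}, shows that
\[
\int|\CI f(z_t)|^p\,d\lambda(z)\lesssim\|f\|_p^p
\]
for every $f\in L^p(\bD)$, $1<p<\infty$, and all small $t$. By density and Proposition \ref{P:limit}, the functions $z\mapsto\CI f(z_t)$ therefore converge in $L^p$ to $\CT f$ as $t\to0$.

\begin{thebibliography}{CMM}
\bibitem[BL]{BL} D. Barrett and L. Lanzani, \emph{The spectrum of the Leray transform for convex Reinhardt domains in $\C^2$}, J. Funct. Anal. \textbf{257} (2009), 2780--2819.
\bibitem[C]{C} A. P. Calder\'on, \emph{Cauchy integrals on Lipschitz curves and related operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1324--1327.
\bibitem[CJS]{CJS} R. R. Coifman, P. W. Jones and S. Semmes, \emph{Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves}, J. Amer. Math. Soc. \textbf{2} (1989), 553--564.
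\bibitem[CMM]{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. \textbf{116} (1982), 361--387.
\bibitem[CW]{CW} R. R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. \textbf{242}, Springer, 1971.
\bibitem[DJ]{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on-Zygmund operators}, Ann. of Math. \textbf{120} (1984), 371--397.
\bibitem[DJS]{DJS} G. David, J.-L. Journ\'e and S. Semmes, \emph{Op\'erateurs de Calder\'on-Zygmund, fonctions para-accr\'etives et interpolation}, Rev. Mat. Iberoamericana \textbf{1} (1985), no.~4, 1--56.
\bibitem[H]{H} T. Hansson, \emph{On Hardy spaces in complex ellipsoids}, Ann. Inst. Fourier \textbf{49} (1999), 1477--1501.
\bibitem[KS]{KS} N. Kerzman and E. M. Stein, \emph{The Szeg\H o kernel in terms of Cauchy-Fantappi\`e kernels}, Duke Math. J. \textbf{45} (1978), 197--224.
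\bibitem[KnS]{KnS} A. W. Knapp and E. M. Stein, \emph{Intertwining operators for semisimple groups}, Ann. of Math. \textbf{93} (1971), 489--578.
\bibitem[KV]{KV} A. Kor\'anyi and S. V\'agi, \emph{Singular integrals on homogeneous spaces and some problems of classical analysis}, Ann. Scuola Norm. Sup. Pisa \textbf{25} (1971), 575--648.
\bibitem[LS-1]{LS-1} L. Lanzani and E. M. Stein, \emph{The Cauchy integral in $\C^n$ for domains with minimal smoothness}, Adv. Math. \textbf{264} (2014), 776--830; arXiv:1311.5167.
\bibitem[LS-2]{LS-2} L. Lanzani and E. M. Stein, \emph{Cauchy-type integrals in several complex variables}, Bull. Math. Sci. \textbf{3} (2013), 241--285; arXiv:1311.5175.
\bibitem[LS-3]{LS-3} L. Lanzani and E. M. Stein, \emph{The Cauchy-Leray integral: counterexamples to the $L^p$-theory}, Indiana Univ. Math. J. \textbf{68} (2019), 1609--1621.
\bibitem[LS-4]{LS-4} L. Lanzani and E. M. Stein, \emph{The role of an integration identity in the analysis of the Cauchy-Leray transform}, arXiv:1704.05381.
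\bibitem[Ro]{Ro} A. S. Rotkevich, \emph{Cauchy-Leray-Fantappi\`e formula for linearly convex domains}, Zap. Nauchn. Sem. POMI \textbf{401} (2012), 172--188; English translation in J. Math. Sci. \textbf{194} (2013), no.~6.
\bibitem[S]{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.
\end{thebibliography}
\end{document}
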